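\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nA}{\mathcal{A}}
\newcommand{\nB}{\mathcal{B}}
\newcommand{\nG}{\mathcal{G}}
\newcommand{\nS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cadlag}{c\`adl\`ag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
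\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[A short proof of the L\'evy-It\^o decomposition]{A short proof of the
L\'evy-It\^o decomposition in locally convex Suslin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baumgartner's L\'evy-It\^o decomposition in complete
locally convex Suslin spaces. An elementary maximal inequality shows that the
compensated sums of small jumps stay in a random compact set. This reduces the
theorem to its classical version in $\RR^d$. The same argument yields the
decomposition without the assumption that the L\'evy measure is locally
reducible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a complete locally convex Suslin space. Baumgartner
\cite[Section~1 and Theorem~8.1]{Bau} showed that the paths of a L\'evy process
in $E$ split into a drift, a Wiener process and two Poisson integrals, provided
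that the L\'evy measure is \emph{locally reducible}. We give a short proof of
his theorem in the following form, in which local reducibility is needed only
for the second assertion.

\begin{theorem*}[L\'evy-It\^o decomposition]
Let $(X_t)_{t\in T}$ be a \cadlag\ L\'evy process in $E$ with characteristics
$(\gamma,Q,\nu,K)$.
\begin{enumerate}
\item The jump measure $N$ of $X$ is a Poisson random measure on $T\times E$
with intensity $\lambda\otimes\nu$. There is a Wiener process $W$ in $E$ with
covariance operator $Q$ such that, outside a single null set,
\begin{equation}\label{eq:LI}
X_t=\gamma t+W_t+\int_{[0,t]\times K}x\dd\wt N(s,x)
+\int_{[0,t]\times K^c}x\dd N(s,x),\qquad t\in T.
\end{equation}
The summands are independent processes. The compensated integral converges
a.s.\ in $E$, uniformly on bounded time intervals.
\item If $\nu$ is locally reducible with reducing set $K$, then the shells
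$C_n=\frac1nK\setminus\frac1{n+1}K$ have finite $\nu$-measure and the
compensated integral equals $\sum_{n\ge1}\int_{[0,t]\times C_n}x\dd\wt N$. This
series converges a.s., uniformly on bounded time intervals, both in $E$ and in
the Banach space $E_K$ with unit ball $K$.
\item There is a compactly embedded Banach space $F\subseteq E$ which a.s.\
contains the first three summands of \eqref{eq:LI} for all $t$. If $E$ has a
fundamental system of compact separable Banach disks, $F$ can be chosen
separable.
\end{enumerate}
\end{theorem*}

The terminology is that of \cite{Bau} and is recalled below. In $\RR^d$ the
decomposition is classical \cite{App,Sat}. For separable Banach spaces it is due
to Dettweiler \cite{Det83}, and Riedle and van Gaans \cite{RvG} proved it by
means of a Pettis-type integral. Duals of nuclear spaces were treated by
\"Ust\"unel \cite{Ust} and, without a Suslin assumption, by Fonseca-Mora
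\cite{FM}.

The proof in \cite{Bau} first shows that $\nu|_K$ is a L\'evy measure on $E_K$
and then appeals to the Banach space theory, including the argument of
\cite{Det83}. It constructs a second process from independent Wiener and Poisson
parts and transfers its decomposition to $X$ through the space of $E$-valued
\cadlag\ paths. None of these steps is needed here. We work with the jumps of
$X$ itself, and the main point is the following fact about their compensated
sums $J^n_t$:
\begin{quote}
\emph{Almost surely, the set $\{J^n_t: n\in\NN,\ t\le1\}$ is totally bounded in
$E$, and also in $E_K$ if $K$ is reducing.}
\end{quote}
It follows from Chebyshev's inequality and the tightness of a single measure. On
a compact set, uniform convergence can be tested with countably many
functionals, so $J^n$ converges. What remains of $X$ after removing the jumps is
then \cadlag\ in $E$, and its finite-dimensional projections identify it as a
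Wiener process. Besides general measure theory and functional analysis, we use
only the decomposition in $\RR^d$ and, for assertion~(3), the Kolmogorov and
Gaussian zero-one laws.

The ingredients have classical origins. Passing from scalar to vector
convergence by symmetrisation and tightness is the idea of the It\^o-Nisio
theorem \cite{IN}, cf.\ \cite[Chapter~2]{LT}. Basse-O'Connor and Rosi\'nski
\cite{BR} extended that theorem to uniform convergence of Banach space valued
\cadlag\ processes, given a \cadlag\ limit in law. They note that the usual
argument with convex compact sets fails in the path space. We use such sets for
the values instead of the paths, and we need neither theorem.
Lemma~\ref{lem:max} is the first-passage argument of L\'evy and Ottaviani,
applied coordinatewise as in the symmetrisation inequalities of
\cite[Section~6.1]{LT}. The estimate \eqref{eq:var} is standard, cf.\
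\cite[Chapter~5]{Lin}. Decomposing the projections of a process is also the
starting point of Applebaum and Riedle \cite{AR} for cylindrical L\'evy
processes.

Sections~\ref{sec:prelim} and~\ref{sec:levy} contain the definitions and the
quoted results. Section~\ref{sec:jumps} treats the jumps and proves
assertion~(2) in Theorem~\ref{thm:J}. Assertions~(1) and~(3) are
Theorem~\ref{thm:LI} and Corollary~\ref{cor:F} in Section~\ref{sec:LI}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces}
The space $E$ is real, locally convex, complete and Suslin, the last meaning
that it is Hausdorff and a continuous image of a Polish space. Its dual is $E'$
and its Borel $\sigma$-algebra is $\nB(E)$. On $\RR^d$ we write $|\cdot|$ for
the maximum norm.

A \emph{disk} is a bounded absolutely convex set. By completeness, every compact
set lies in a compact disk. For a compact disk $K$, the space
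$E_K=\bigcup_n nK$ is a Banach space with closed unit ball $K$, compactly
embedded in $E$. Its norm is $\|\cdot\|_K$, and $\|x\|_K=\infty$ for
$x\notin E_K$. One says that $E$ has a \emph{fundamental system of compact
separable Banach disks} if every compact disk lies in a compact disk $H$ for
which $E_H$ is separable.

We use three standard facts.
\begin{enumerate}
\item[(A)] Borel probability measures on Suslin spaces are Radon
\cite[Theorem~10, p.~122]{Sch}. Hence such a measure on $E$, or on a separable
Banach space, gives mass arbitrarily close to $1$ to compact disks.
\item[(B)] Every closed disk $D\subseteq E$ has the form
$D=\{x:\sup_i|\ip{x}{a_i}|\le1\}$ for a sequence $(a_i)$ in $E'$. This follows
from the Hahn-Banach theorem, because $E\setminus D$ is Lindel\"of. Taking
$D=\{0\}$, we obtain a sequence $(e_i)$ in $E'$ which separates points.
\item[(C)] The functionals $e_i$ generate $\nB(E)$, since comparable Suslin
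topologies have the same Borel sets \cite[Corollary~2, p.~101]{Sch}.
\end{enumerate}
We fix $(e_i)$ and put
\[
\pi_d=(e_1,\dots,e_d)\colon E\to\RR^d,\qquad U_d=\{x\in E:|\pi_dx|>1/d\}.
\]
The open sets $U_d$ increase to $E\setminus\{0\}$.

\begin{lemma}\label{lem:compact}
Let $G=E$ or $G=E_K$, and let the functions $f_n\colon[0,1]\to G$ take values in
one totally bounded subset of $G$. If $\ip{f_n}{e_i}$ converges uniformly for
every $i$, then $f_n$ converges uniformly in $G$.
\end{lemma}

\begin{proof}
As $G$ is complete, all differences $f_n(t)-f_m(t)$ lie in one compact set
$C\subseteq G$. Let $V$ be an open neighbourhood of $0$ in $G$. The compact set
$C\setminus V$ is contained in some $U_d$. For large $n,m$ and all $t$ we have
$f_n(t)-f_m(t)\notin U_d$, and hence $f_n(t)-f_m(t)\in V$.
\end{proof}

\subsection{Measures}
For a finite Borel measure $\mu$ on $E$ let
$\ee(\mu)=\ee^{-\mu(E)}\sum_{n\ge0}\mu^{*n}/n!$. A Borel measure $\nu$ with
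$\nu(\{0\})=0$ is a \emph{L\'evy measure} if it is the setwise supremum of an
increasing net of finite measures $\nu_\alpha$ such that suitable translates of
the $\ee(\nu_\alpha)$ are uniformly tight. Such a net of translates has weak
accumulation points by Prokhorov's theorem. They are called \emph{generalised
Poisson exponentials} and are denoted by $\wt\ee(\nu)$.

From now on $\nu$ is a L\'evy measure and $K$ is a compact disk with
$\nu(K^c)<\infty$. Then $\nu|_K$ is a L\'evy measure too, since
$\ee(\nu_\alpha|_K)\le\ee^{\nu(K^c)}\ee(\nu_\alpha)$.

\begin{definition}[\cite{Bau}]
The disk $K$ is \emph{reducing} if $E_K$ is separable and
$\wt\ee(\nu|_K)(E_K)=1$ for some generalised Poisson exponential of $\nu|_K$. If
a reducing disk exists, $\nu$ is \emph{locally reducible}.
\end{definition}

Let $\varrho$ be the law of the difference of two independent random vectors
with law $\wt\ee(\nu|_K)$. The Fourier transform of any translate of $\ee(\mu)$
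has modulus $\exp(-\int(1-\cos\ip xa)\dd\mu)$. Passing to the limit along the
net gives
\begin{equation}\label{eq:rho}
\wh\varrho(a)=\exp\Big(-2\int_K(1-\cos\ip xa)\dd\nu(x)\Big),\qquad a\in E'.
\end{equation}
By (C), $\varrho$ is determined by this formula. If $K$ is reducing, then
$\varrho(E_K)=1$, and every norm-open subset of $E_K$ belongs to $\nB(E)$, being
a countable union of balls $x+rK$. Thus \emph{if $K$ is reducing, $\varrho$ is a
Borel probability measure on the separable Banach space $E_K$}. This is our only
use of reducibility.

Since $u^2\le3(1-\cos u)$ for $|u|\le1$, formula \eqref{eq:rho} implies
\begin{equation}\label{eq:var}
2\int_K\ip xa^2\dd\nu(x)\le-3\log\wh\varrho(a)
\qquad\text{if }|a|\le1\text{ on }K.
\end{equation}
Applying this to small multiples of $a$ shows that
$\int_K\ip xa^2\dd\nu<\infty$ for every $a\in E'$. Hence
$\int(1\wedge|\pi x|^2)\dd\nu<\infty$ for every continuous linear map
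$\pi\colon E\to\RR^d$. In particular $\nu(U_d)<\infty$.

\section{L\'evy processes in locally convex spaces}\label{sec:levy}

Let $T=[0,\infty)$ or $T=[0,t_{\max}]$, with Lebesgue measure $\lambda$. A
\emph{L\'evy process} $(X_t)_{t\in T}$ in $E$ starts at $0$, has independent and
stationary increments, and its laws converge weakly to $\delta_0$ as
$t\searrow0$. As in \cite[Section~3]{Bau}, the probability space is complete and
almost all paths are \cadlag. We discard the exceptional null set. The process
has \emph{characteristics} $(\gamma,Q,\nu,K)$ if, for all $t\in T$ and
$a\in E'$, one has $\EE\ee^{\ii\ip{X_t}{a}}=\ee^{t\eta(a)}$ with
\begin{equation}\label{eq:LK}
\eta(a)=\ii\ip\gamma a-\tfrac12\ip{Qa}a
+\int_E\big(\ee^{\ii\ip xa}-1-\ii\ip xa\cf_K(x)\big)\dd\nu(x).
\end{equation}
Here $\gamma\in E$, the operator $Q\colon E'\to E$ is symmetric and positive
semidefinite, and $\nu$ and $K$ are as in Section~\ref{sec:prelim}. For the
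existence of characteristics see \cite[Satz~2.5]{Det76}.

A \emph{Wiener process with covariance operator $Q$} is a continuous centred
Gaussian L\'evy process $W$ with
$\EE\ip{W_s}a\ip{W_t}b=(s\wedge t)\ip{Qa}b$.

By (C), measurability, equality in law and independence of $E$-valued random
vectors can be checked on their images under the maps $\pi_d$. In particular, a
\cadlag\ process in $E$ is a L\'evy process if all these images are.

We may assume that $T=[0,\infty)$. Indeed, a process on $[0,t_{\max}]$ can be
extended, on a product space, by concatenating independent copies. Up to time
$t_{\max}$, all objects constructed below depend only on the original path.

A \emph{Poisson random measure} $M$ with $\sigma$-finite intensity $\theta$
assigns independent Poisson variables with means $\theta(A_j)$ to disjoint sets
$A_j$, where infinite mean signifies the value $\infty$. We write
$\wt M=M-\theta$. For real $f\in L^2(\theta)$, the usual integral
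$\int f\dd\wt M$ is centred, has variance $\int f^2\dd\theta$, and satisfies
\begin{equation}\label{eq:cf}
\EE\exp\Big(\ii\int f\dd\wt M\Big)=\exp\int(\ee^{\ii f}-1-\ii f)\dd\theta.
\end{equation}
The \emph{jump measure} of a \cadlag\ process $Y$ is
\[
N^Y(A)=\#\{t>0:\Delta Y_t\ne0,\ (t,\Delta Y_t)\in A\},
\qquad \Delta Y_t=Y_t-Y_{t-}.
\]

\begin{theorem}[L\'evy, It\^o; {\cite[Theorem~19.2]{Sat},
\cite[Theorem~2.4.16]{App}}]\label{thm:Rd}
Let $Y$ be a \cadlag\ L\'evy process in $\RR^d$ with characteristics
$(g,\Sigma,\kappa,[-1,1]^d)$. Then $N^Y$ is a Poisson random measure with
intensity $\lambda\otimes\kappa$. There is a Wiener process $B$ with covariance
matrix $\Sigma$, independent of $N^Y$, such that for each $t$, almost surely,
\[
Y_t=gt+B_t+\int_{[0,t]\times\{|y|\le1\}}y\dd\wt N^Y
+\int_{[0,t]\times\{|y|>1\}}y\dd N^Y.
\]
\end{theorem}

Using the cube in place of the Euclidean ball affects only the value of $g$.

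Let $\pi=(a_1,\dots,a_d)\colon E\to\RR^d$ be continuous and linear. The function
\[
h_\pi(x)=\big(\cf_{\{|\pi x|\le1\}}-\cf_K(x)\big)\,\pi x
\]
is bounded and vanishes outside $K^c\cup\{|\pi x|>1\}$, a set of finite
$\nu$-measure. By \eqref{eq:LK}, Theorem~\ref{thm:Rd} applies to $Y=\pi X$ with
\begin{equation}\label{eq:triplet}
g=\pi\gamma+\int h_\pi\dd\nu,\qquad \Sigma=(\ip{Qa_i}{a_j})_{i,j},\qquad
\kappa=(\nu\circ\pi^{-1})|_{\RR^d\setminus\{0\}}.
\end{equation}

\section{Jump processes and random measures}\label{sec:jumps}

\subsection{The jump measure}
Put $N=N^X$. Since $\Delta(\pi X)=\pi\Delta X$, the measure $N^{\pi X}$ is the
image of $N$ under $(t,x)\mapsto(t,\pi x)$, restricted to
$T\times(\RR^d\setminus\{0\})$. The $\sigma$-algebras
$\nG_d=\sigma(N^{\pi_dX})$ therefore increase. Let $\nG$ be the $\sigma$-algebra
they generate.

\begin{proposition}\label{prop:N}
$N$ is a $\nG$-measurable Poisson random measure with intensity
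$\lambda\otimes\nu$.
\end{proposition}

\begin{proof}
The sets $R_m=[0,m]\times U_m$ increase to $T\times(E\setminus\{0\})$, so it
suffices to consider Borel subsets of one $R_m$. On $R_m$ the measure
$\lambda\otimes\nu$ is finite, and so is $N$, because $\pi_mX$ is \cadlag. The
sets $\{(t,x)\in R_m:(t,\pi_dx)\in C\}$, with $d\ge m$ and $C$ Borel, form an
algebra $\nA$. By (C) it generates the Borel sets of $R_m$. By
Theorem~\ref{thm:Rd}, $N$ assigns independent Poisson variables with the
required means to finitely many disjoint members of $\nA$.

By the monotone class theorem, $N(A)$ is $\nG$-measurable with mean
$(\lambda\otimes\nu)(A)$ for every Borel set $A\subseteq R_m$. Hence
$\EE|N(A)-N(A')|\le(\lambda\otimes\nu)(A\triangle A')$. Finitely many disjoint
Borel sets can be approximated in measure by disjoint members of $\nA$, and
independence and the Poisson laws pass to the $L^1$-limit.
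\end{proof}

Call a sequence of Borel sets $K_n\nearrow K\setminus\{0\}$ with
$\nu(K_n)<\infty$ an \emph{exhaustion}. An example is $K_n=K\cap U_n$. Given an
exhaustion, set
\[
J^n_t=\int_{[0,t]\times K_n}x\dd\wt N
:=\sum_{s\le t}\Delta X_s\cf_{K_n}(\Delta X_s)-t\int_{K_n}x\dd\nu(x).
\]
Outside one null set, all these sums have finitely many nonzero terms. As $K$ is
compact and convex, the last integral exists in the weak sense and lies in
$\nu(K_n)K$ \cite[Theorem~3.27]{Rud}. If $E_K$ is separable, it agrees with the
Bochner integral in $E_K$. Thus $J^n$ has \cadlag\ paths in $E_K$.

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
Let $S_1,\dots,S_n$ be the partial sums of independent centred random vectors in
$\RR^d$. If every coordinate of $S_n$ has variance at most $\sigma^2$, then
\[
\PP\big(\max_k|S_k|>r+2\sigma\big)\le\tfrac43\,\PP(|S_n|>r),\qquad r>0.
\]
\end{lemma}

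\begin{proof}
Partition the event on the left according to the first $k$, and then the first
coordinate $i$, with $|S_k(i)|>r+2\sigma$. The variable $S_n(i)-S_k(i)$ is
independent of the corresponding piece. By Chebyshev's inequality its modulus is
at most $2\sigma$ with probability at least $3/4$, and in that case $|S_n|>r$ on
the piece. Now sum over the pieces.
\end{proof}

The bound does not depend on $d$. We can therefore apply it twice, once in the
index of the exhaustion and once in time.

\begin{lemma}\label{lem:max2}
Let $f\colon K\to\RR^d$ be Borel with $2\int_Kf_i^2\dd\nu\le\sigma^2$ for all
$i$. Put $I^n_t=\int_{[0,t]\times K_n}f(x)\dd\wt N$ and
$I=\int_{[0,1]\times K}f(x)\dd\wt N$, and let $I'$ be a copy of $I$ independent
of $N$. Then
\[
\PP\Big(\sup_n\sup_{t\le1}|I^n_t|>r+4\sigma\Big)\le2\,\PP(|I-I'|>r),
\qquad r>0.
\]
\end{lemma}

\begin{proof}
By right-continuity it suffices to consider $n\le m$ and finitely many times
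$t_1<\dots<t_k\le1$. Apply Lemma~\ref{lem:max} first to the partial sums
$(I^n_{t_1},\dots,I^n_{t_k})\in\RR^{dk}$, $n\le m$, and then to the partial sums
$I^m_{t_1},\dots,I^m_{t_k},I-I'$ in $\RR^d$. This gives
\[
\PP\big(\max_{n,j}|I^n_{t_j}|>r+4\sigma\big)
\le\tfrac43\,\PP\big(\max_j|I^m_{t_j}|>r+2\sigma\big)
\le\tfrac{16}9\,\PP(|I-I'|>r).\qedhere
\]
\end{proof}

\subsection{The small jumps}

\begin{theorem}[Compensated Poisson integral]\label{thm:J}
Let $G=E$, or let $K$ be reducing and $G=E_K$. For every exhaustion, $J^n$
converges a.s.\ in $G$, uniformly on bounded intervals. The limit
$J_t=:\int_{[0,t]\times K}x\dd\wt N$ is \cadlag\ in $G$, is a.s.\ the same for
all exhaustions, and is a L\'evy process with characteristics $(0,0,\nu|_K,K)$.

If $K$ is reducing, then $K_n=K\setminus\frac1{n+1}K=C_1\cup\dots\cup C_n$ is an
exhaustion.
\end{theorem}

\begin{proof}
It suffices to prove convergence on $[0,1]$, since the result then applies to
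each of the L\'evy processes $X_{k+\cdot}-X_k$, $k\in\NN$.

\emph{Step 1: Scalar convergence.} Let $a\in E'$ and
$\sigma_m^2=2\int_{K\setminus K_m}\ip xa^2\dd\nu$, so that $\sigma_m\to0$.
Lemma~\ref{lem:max2} for $f=a\cf_{K\setminus K_m}$ and Chebyshev's inequality
give
\[
\PP\Big(\sup_{n\ge m}\sup_{t\le1}|\ip{J^n_t-J^m_t}{a}|>r+4\sigma_m\Big)
\le2\sigma_m^2/r^2.
\]
So $\sup_{n,n'\ge m}\sup_{t\le1}|\ip{J^n_t-J^{n'}_t}{a}|$ tends to $0$ in
probability. As it decreases in $m$, it tends to $0$ almost surely.

\emph{Step 2: The set $\nS=\{J^n_t:n\in\NN,\ t\le1\}$ is a.s.\ totally bounded
in $G$.} Let $0<\delta\le\frac12$. Since $\varrho$ is a Borel probability
measure on $G$, (A) provides a disk $H_\delta$, compact in $G$, with
$\varrho(H_\delta^c)\le\delta^2/4$. The disk $D=H_\delta+\delta K$ is compact in
$E$. Write $D=\{x:\sup_i|\ip x{a_i}|\le1\}$ as in (B). Because $|a_i|\le1$ on
$H_\delta$,
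\[
\wh\varrho(\delta a_i)=\int\cos(\delta\ip x{a_i})\dd\varrho(x)
\ge1-\tfrac12\delta^2-2\varrho(H_\delta^c)\ge1-\delta^2.
\]
Because $|\delta a_i|\le1$ on $K$, estimate \eqref{eq:var} now yields
\[
2\int_K\ip x{a_i}^2\dd\nu\le-\frac{3\log(1-\delta^2)}{\delta^2}
\le\frac3{1-\delta^2}\le4.
\]
Apply Lemma~\ref{lem:max2} with $f=(a_1,\dots,a_d)$, $\sigma=2$ and $r=1$. By
\eqref{eq:cf} and \eqref{eq:rho}, the law of $I-I'$ is the image of $\varrho$
under $(a_1,\dots,a_d)$. Hence $\PP(|I-I'|>1)\le\varrho(D^c)\le\delta^2/4$.
Letting $d\to\infty$ we obtain
\begin{equation}\label{eq:trap}
\PP\big(\nS\not\subseteq9H_\delta+9\delta K\big)\le\delta^2/2.
\end{equation}
By the Borel-Cantelli lemma, almost surely $\nS\subseteq9H_{1/j}+\frac9jK$ for
all large $j$. The first summand is compact in $G$. The second lies in any given
neighbourhood of $0$ for large $j$, as $K$ is bounded in $G$. So $\nS$ is
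totally bounded.

\emph{Step 3: The limit.} By Step~1 for $a=e_1,e_2,\dots$, Step~2 and
Lemma~\ref{lem:compact}, $J^n$ converges a.s.\ uniformly in $G$. The limit $J$,
set to $0$ on the exceptional null set, is \cadlag\ since $G$ is complete. For
every continuous linear $\pi\colon E\to\RR^d$ and every $t$, convergence in
$L^2$ gives
\begin{equation}\label{eq:piJ}
\pi J_t=\int_{[0,t]\times K}\pi x\dd\wt N\qquad\text{a.s.}
\end{equation}
This determines the \cadlag\ process $J$ up to a null set. With \eqref{eq:cf} it
shows that $J$ is a L\'evy process with the stated characteristics.

Finally, let $K$ be reducing and use the exhaustion $K\cap U_n$. Uniform
convergence gives $\Delta J_t=\Delta X_t\cf_K(\Delta X_t)$. Being \cadlag\ in
$E_K$, the process $J$ has only finitely many jumps of norm greater than
$\varepsilon>0$ in $[0,1]$. So the Poisson variable
$N([0,1]\times(K\setminus\varepsilon K))$ is a.s.\ finite, and therefore
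$\nu(K\setminus\varepsilon K)<\infty$.
\end{proof}

\section{L\'evy-It\^o decomposition}\label{sec:LI}

Since $\nu(K^c)<\infty$, the integral $L_t=\int_{[0,t]\times K^c}x\dd N$ is
a.s.\ a finite sum for all $t$ and defines a \cadlag\ process in $E$.

\begin{theorem}[L\'evy-It\^o decomposition]\label{thm:LI}
The process $W_t=X_t-\gamma t-J_t-L_t$ is a Wiener process in $E$ with
covariance operator $Q$, and $W$, $J$ and $L$ are independent. In particular,
\eqref{eq:LI} holds.
\end{theorem}

\begin{proof}
Let $\pi\colon E\to\RR^d$ be continuous and linear. We apply
Theorem~\ref{thm:Rd} to $\pi X$, using \eqref{eq:triplet}, and write the
integrals in terms of $N$. For each $t$, almost surely,
\begin{align*}
\pi X_t={}&\pi\gamma t+t\int h_\pi\dd\nu+B_t
+\int_{[0,t]\times E}\big(\cf_K(x)\pi x+h_\pi(x)\big)\dd\wt N\\
&+\int_{[0,t]\times E}\big(\cf_{K^c}(x)\pi x-h_\pi(x)\big)\dd N.
\end{align*}
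The three terms containing $h_\pi$ cancel, so $\pi W_t=B_t$ a.s.\ by
\eqref{eq:piJ}. Both processes are \cadlag, hence they are indistinguishable.
Thus $\pi W$ is a Wiener process with the covariance matrix $\Sigma$ of
\eqref{eq:triplet}, and it is independent of $N^{\pi X}$.

It follows that $W$ is a centred Gaussian L\'evy process with covariance
operator $Q$. It is \cadlag\ in $E$, and almost surely $\pi_d\Delta W_t=0$ for
all $d$ and $t$. As the $e_i$ separate points, $W$ is a.s.\ continuous.

The $\sigma$-algebras $\sigma(\pi_dW)$ and $\nG_d$ are independent for each $d$,
and both increase with $d$. Hence $W$ is independent of $\nG$, and so of $N$ by
Proposition~\ref{prop:N}. Finally, $J$ and $L$ are functions of the restrictions
of $N$ to the disjoint sets $T\times K$ and $T\times K^c$.
\end{proof}

\begin{corollary}\label{cor:F}
There is a compact disk $H\supseteq K$ such that, almost surely, $\gamma t$,
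$W_t$ and $J_t$ belong to $F=E_H$ for all $t$. If $E$ has a fundamental system
of compact separable Banach disks, $F$ can be chosen separable.
\end{corollary}

\begin{proof}
By (A) and \eqref{eq:trap} there is a compact disk
$H\supseteq K\cup\{\gamma\}$ with $\PP(W_1\in H)\ge3/4$ and
$\PP(\nS\subseteq H)>0$. Any larger compact disk has the same properties, so
under the additional hypothesis we may take $E_H$ separable. By stationarity of
the increments it suffices to consider $t\le1$. Using (B), write
$\|x\|_H=\sup_i|\ip x{a_i}|$.

A Gaussian measure gives mass $0$ or $1$ to every measurable linear subspace
\cite[Theorem~2.5.5]{Bog}, so $\|W_1\|_H<\infty$ a.s. Each centred Gaussian
variable $\ip{W_1}{a_i}$ lies in $[-1,1]$ with probability at least $3/4$, and
hence has variance at most $1$. Lemma~\ref{lem:max}, applied to finitely many
$a_i$ and finitely many times, gives in the limit
\[
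\PP\Big(\sup_{t\le1}\|W_t\|_H>r+2\Big)\le\tfrac43\,\PP(\|W_1\|_H>r)
\longrightarrow0\qquad(r\to\infty).
\]
This proves the claim for $W$.

If $K$ is reducing, we already know that $J_t\in E_K\subseteq E_H$. In general,
each $J^n$ is bounded in $E_H$ on $[0,1]$. Boundedness of $\nS$ in $E_H$ is
therefore a tail event of the independent processes $J^{n+1}-J^n$. It has
positive probability, and so it has probability $1$. Since the balls $rH$ are
closed in $E$, almost surely $J_t\in E_H$ for all $t\le1$.
\end{proof}

We close with a process which is covered by Theorem~\ref{thm:LI} although its
L\'evy measure is not locally reducible.

\begin{example}
Let $E=\ell^\infty$ carry the topology of uniform convergence on the compact
subsets of $\ell^1$. This space is complete. Its norm balls are compact and
metrisable, so it is Suslin. Let $\nu$ be the sum of the fair coin-tossing
measures on the sets $\{-2^{-n},2^{-n}\}^{\NN}$, $n\ge1$. Since
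$\int\|x\|_\infty\dd\nu=1$, the points of a Poisson random measure with
intensity $\lambda\otimes\nu$ are absolutely summable over bounded time
intervals. Their sums form a \cadlag\ L\'evy process with L\'evy measure $\nu$.

A compact disk $K$ is norm bounded. If $E_K$ is separable, then $K$ is
$\|\cdot\|_\infty$-separable, so it meets each set $\{-2^{-n},2^{-n}\}^{\NN}$ in
at most countably many points. Thus $\nu(K)=0$ and $\nu(K^c)=\infty$, and no
disk is reducing.
\end{example}

\begin{thebibliography}{99}

\bibitem{App} D.~Applebaum, \emph{L\'evy Processes and Stochastic Calculus},
2nd ed., Cambridge University Press, 2009.

\bibitem{AR} D.~Applebaum and M.~Riedle, Cylindrical L\'evy processes in Banach
spaces, \emph{Proc. London Math. Soc.} 101 (2010), 697--726.

\bibitem{BR} A.~Basse-O'Connor and J.~Rosi\'nski, On the uniform convergence of
random series in Skorohod space and representations of c\`adl\`ag infinitely
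divisible processes, \emph{Ann. Probab.} 41 (2013), 4317--4341.

\bibitem{Bau} F.~Baumgartner, L\'evy processes with values in locally convex
Suslin spaces, arXiv:1510.00538 (2015).

\bibitem{Bog} V.~I.~Bogachev, \emph{Gaussian Measures}, American Mathematical
Society, 1998.

\bibitem{Det76} E.~Dettweiler, Grenzwerts\"atze f\"ur
Wahrscheinlichkeitsma{\ss}e auf Badrikianschen R\"aumen, \emph{Z. Wahrsch. Verw.
Gebiete} 34 (1976), 285--311.

\bibitem{Det83} E.~Dettweiler, Banach space valued processes with independent
increments and stochastic integration, in \emph{Probability in Banach Spaces
IV}, Lecture Notes in Math. 990, Springer, 1983, 54--83.

\bibitem{FM} C.~A.~Fonseca-Mora, L\'evy processes and infinitely divisible
measures in the dual of a nuclear space, \emph{J. Theoret. Probab.} 33 (2020),
649--691.

\bibitem{IN} K.~It\^o and M.~Nisio, On the convergence of sums of independent
Banach space valued random variables, \emph{Osaka J. Math.} 5 (1968), 35--48.

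\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.

\bibitem{Lin} W.~Linde, \emph{Probability in Banach Spaces: Stable and
Infinitely Divisible Distributions}, Wiley, 1986.

\bibitem{RvG} M.~Riedle and O.~van Gaans, Stochastic integration for L\'evy
processes with values in Banach spaces, \emph{Stochastic Process. Appl.} 119
(2009), 1952--1974.

\bibitem{Rud} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sat} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Sch} L.~Schwartz, \emph{Radon Measures on Arbitrary Topological Spaces
and Cylindrical Measures}, Oxford University Press, 1973.

\bibitem{Ust} A.~S.~\"Ust\"unel, Additive processes on nuclear spaces,
\emph{Ann. Probab.} 12 (1984), 858--868.

\end{thebibliography}

\end{document}
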